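\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}
\title{Counting Congruence Subgroups Beyond the Leading Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $c_n(\Gamma)$ count the congruence subgroups of index at most $n$ in an arithmetic group $\Gamma$. Goldfeld, Lubotzky, Nikolov and Pyber found the leading term of $\log c_n(\Gamma)$, in general under the Generalized Riemann Hypothesis. Under the same hypothesis we find the lower order terms. With $\log_j$ the $j$-fold logarithm,
\[
\log c_n(\Gamma)=\frac{\gamma\,(\log n)^2}{\log_2 n-\log_4 n-\kappa-\log w+o(1)},
\]
where $\gamma$ and $\kappa$ depend only on the root system and $w$ is an explicit rational number. We evaluate the $o(1)$ up to a remainder whose exact order we determine. Lattices in the same Lie group can have different values of $w$. With $O(1)$ in place of the constant term, the upper bound is unconditional. So is the lower bound in all the classical unconditional cases, and also for non-uniform lattices in $D_4(\mathbb C)$.

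\section*{Statement of results: arithmetic groups}

Fix a number field $k$ of degree $d$, a finite set $S$ of places containing the archimedean ones, and an absolutely simple, simply connected $k$-group $G$ for which $\Gamma=G(\mathcal O_S)$ is infinite. We write $s_n(\Gamma)$ for the number of subgroups of index at most $n$. We write $c_n(\Gamma)$ for the number of these that contain the kernel of reduction modulo some nonzero ideal. The growth of $c_n(\Gamma)$ is governed by the primes in progressions $1\bmod q$, and our purpose is to follow this connection past the leading term.

Let $\Phi$ be the absolute root system of $G$, of rank $l$ and Coxeter number $h=|\Phi|/l$. Put
\[
R=\frac h2,\qquad u=\sqrt{\frac h{h+2}},\qquad \rho=\frac u{1+u},\qquad \mu=1-2\rho,\qquad \gamma=\frac{\rho^2}{h^2}.
\]
By GRH we mean the Riemann Hypothesis for Dedekind zeta functions. Lubotzky \cite{Lub} found the order of magnitude of $\log c_n(\Gamma)$. The main theorem of \cite{GLNP}, proved in \cite{GLP} and \cite{LN}, is that under GRH
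\begin{equation}\label{old}
\log c_n(\Gamma)\sim\gamma\,(\log n)^2/\log_2 n .
\end{equation}
There the upper bound is unconditional. So is the lower bound if $G$ is of inner type over a Galois field $K/\Q$ that has degree less than $42$ or whose group has an abelian subgroup of index at most $4$.

Proofs of GRH have recently been posted, for Dirichlet $L$-functions in \cite{Liu} (following a construction of Alp\"oge) and for all number fields in \cite{ERH}. We have not checked them, so we keep the hypothesis explicit. If they are correct, then \eqref{old} and Theorem \ref{main} below are unconditional. We know of no earlier result on the rate of convergence in \eqref{old}.

Two more constants are needed. Let $k'/k$ be the smallest Galois extension over which $G$ is of inner type, and put
\[
w=[k'\cap\Q^{\rm ab}:\Q]\,/\,[k':k].
\]
For $0\le\lambda\le1$ put $\Psi(\lambda)=\big((\lambda-\mu)_+/2\rho\big)^2$ and $\Delta(\lambda)=\lambda-\Psi(\lambda)\ge0$. For a prime $\ell$ and a bounded random variable $\xi\in\{0,1,2,\dots\}$ with Shannon entropy $\Ent(\xi)$, put
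\begin{gather*}
P_\ell(\xi)=\log\ell\,\sum_{i\ge0}\Delta\big(\Pr(\xi\le i)\big),\\
F_\ell(\xi)=\Ent(\xi)+\Pr(\xi=0)\log\frac\ell{\ell-1}-P_\ell(\xi),\qquad \kappa_\ell=\sup_\xi F_\ell(\xi).
\end{gather*}
With $\gamma_0$ denoting Euler's constant, let
\[
\kappa=1+\gamma_0+\log\big((1-\rho)|\Phi|\big)+\sum_\ell\Big(\kappa_\ell-\log\frac\ell{\ell-1}\Big).
\]
The series converges by Lemma \ref{local}, and $\kappa$ depends only on $\Phi$.

\begin{theorem}\label{main}
Assume GRH and put $y=u\log_2n$. Then
\[
\frac{\gamma\,(\log n)^2}{\log c_n(\Gamma)}=\log_2n-\log\log y-\kappa-\log w+\int_y^\infty\frac{dt}{t^{1/u}\log t}-\eta(n),
\]
where, for large $n$, $\eta(n)$ is positive and of exact order $1/(\sqrt y\log y)$. In particular
\[
\frac{\log c_n(\Gamma)}{(\log n)^2/\log_2n}=\gamma\Big(1+\frac{\log_4n+\kappa+\log w+o(1)}{\log_2n}\Big).
\]
\end{theorem}

The term $\log_4n$ comes from moduli $q$ with many small prime factors. The constants $\kappa_\ell$ measure a further gain, obtained by letting $\ell$ divide most of the numbers $p-1$ rather than all of them. The first two terms need much less than GRH.

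\begin{theorem}\label{uncond}
Unconditionally, $\log c_n(\Gamma)$ is at most
\begin{equation}\label{two}
\frac{\gamma\,(\log n)^2}{\log_2n-\log_4n+O(1)} .
\end{equation}
It equals \eqref{two} if $k'$ lies in a field $K$ whose zeta function is a product of $L$-functions of finite order Hecke characters of fields of degree at most $4$.
\end{theorem}

The condition holds if $K$ is an abelian extension of a field of degree at most $4$. It also holds if $K/\Q$ is Galois with group $S_4$, whose irreducible characters are monomial of degree at most $3$. By \cite[\S4]{GLP} this covers all the unconditional cases of \eqref{old} listed above. For other fields we do not prove the lower bound without GRH.

\subsection*{Lattices}

Let $H$ be a semisimple group of rank at least $2$ over local fields of characteristic $0$, without compact factors. By Margulis' theorem \cite{Ma}, an irreducible lattice in $H$ is commensurable, up to finite kernels, with some $G(\mathcal O_S)$. It therefore has an invariant $w$. Serre conjectured that its congruence kernel is finite. For non-uniform lattices this is a theorem of Raghunathan (see \cite{PR}).

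\begin{theorem}\label{lattices}
For an irreducible lattice $\Gamma$ in $H$ with finite congruence kernel, Theorems \ref{main} and \ref{uncond} hold with $s_n$ in place of $c_n$. In particular:

(a) If $H$ is a simple linear Lie group and $\Gamma$ is non-uniform, then $\log s_n(\Gamma)$ equals \eqref{two} unconditionally.

(b) Under GRH, two such lattices in $H$, with invariants $w_1$ and $w_2$, satisfy
\[
\log s_n(\Gamma_1)-\log s_n(\Gamma_2)=\Big(\gamma\log\frac{w_1}{w_2}+o(1)\Big)\Big(\frac{\log n}{\log_2n}\Big)^2 .
\]
\end{theorem}

Part (a) includes $D_4(\mathbb C)$, which was excluded in \cite{GLNP,LN}. Part (b) shows where the independence of the lattice, discovered in those papers, ends. For example, $\mathrm{SL}_3(\mathbb Z[i])$ has $w=2$, while the quasi-split group $\mathrm{SU}_3$ of $\Q(i,\sqrt{1+2i})/\Q(i)$ gives a lattice in $\mathrm{SL}_3(\mathbb C)$ with $w=1$. A subgroup of index at most $n$ has at most $n$ conjugates, so the same formulas count the finite covers of the corresponding locally symmetric manifolds.

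\section*{Proofs: the lower bound}

Throughout, $n$ is large, $N=\log n$ and $b=\log N$. Implied constants may depend on $G$, $k$ and $S$. The letters $\ell,p$ denote primes, $e$ denotes a prime power, and $\Lambda$, $\vartheta$, $\varphi$ are the functions of von Mangoldt, Chebyshev and Euler. We put $c=1/u=1/\rho-1>1$ and record that
\begin{equation}\label{ids}
\mu R=\rho^2,\qquad 4R\gamma=\mu,\qquad (R+\rho)u=R,\qquad (1+u)(1-\rho)=1 .
\end{equation}
Let $y_0$ be the largest prime with $\vartheta(y_0)\le ub$, and set
\[
b^*=b-1-\log\big((1-\rho)|\Phi|w\big)-\sum_{\ell\le y_0}\kappa_\ell .
\]
Lemma \ref{local} and Mertens' theorem give $b^*=b-\log\log b+O(1)$. Our aim is to prove, under GRH, that
\begin{equation}\label{goal}
\gamma N^2/\log c_n(\Gamma)=b^*+O(b^{\rho-1}).
\end{equation}

Fix a large constant $p_0$. In particular, for $\p\mid p>p_0$ we require that $\p\notin S$, that $p$ is unramified in $k'$, and that $G$ has good reduction at $\p$ with $G(\F_\p)$ quasisimple. Call $\p$ \emph{regular} if its norm is a prime $p>p_0$ and $\p$ splits completely in $k'$. The latter condition says that the reduction of $G$ is split.

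\subsection*{Three lemmas}

For a finite abelian group $E$ and $e=\ell^j$, put $r_e(E)=\dim_{\F_\ell}\ell^{j-1}E/\ell^jE$.

\begin{lemma}\label{abelian}
Let $0\le\nu_e\le r_e=r_e(E)$ be integers, nonincreasing along the powers of each prime, and put $\Omega=\sum_e\nu_e(r_e-\nu_e)\Lambda(e)$. The subgroups $E'$ with $r_e(E/E')=\nu_e$ for all $e$ have index $\exp\sum\nu_e\Lambda(e)$. Their number lies between $\exp\Omega$ and $|E|^2\exp\Omega$. There are at most $|E|$ sequences $(\nu_e)$.
\end{lemma}

\begin{proof}
By Birkhoff's formula \cite{Bu} and duality, the number is
\[
\prod_{e=\ell^j}\ell^{\nu_{e\ell}(r_e-\nu_e)}\binom{r_e-\nu_{e\ell}}{\nu_e-\nu_{e\ell}}_\ell .
\]
Now use $\ell^{t(s-t)}\le\binom st_\ell\le4\ell^{t(s-t)}$ and $\prod_e2^{r_e}\le|E|$.
\end{proof}

Call a random variable $\xi$ as above \emph{admissible} if $\Pr(\xi=0)\ge\mu/4$.

\begin{lemma}\label{local}
There is $\epsilon_0>0$ such that the following hold uniformly in $\ell$.

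(a) If $\xi$ is admissible, then $\E\xi\cdot\log\ell\ll P_\ell(\xi)$ and
\[
\Ent(\xi)\le(1-\epsilon_0)P_\ell(\xi)+O(\ell^{-1-\epsilon_0}).
\]

(b) We have $\log\frac\ell{\ell-1}\le\kappa_\ell=\log\frac\ell{\ell-1}+\ell^{-c}+O(\ell^{-1-c})$. The variable $\xi\in\{0,1\}$ with $\Pr(\xi=1)=\ell^{-c}$ attains $\kappa_\ell$ up to $O(\ell^{-1-c})$.

(c) For each integer $t\ge2$, some admissible $\xi\le t$ attains $\kappa_\ell$ up to $O(\exp(-\epsilon_0t))$.
\end{lemma}

\begin{proof}
First we show that the supremum may be restricted to admissible $\xi$. Let $j$ be least with $\Pr(\xi\le j)\ge\mu$. Apply Gibbs' inequality $\Ent(X)+\E\log g(X)\le\log\sum g$ to $X=j-\xi$ conditioned on $\xi\le j$. Use the weights $g(i)=\ell^{-i}$ for $i<j$ and $g(j)=\ell^{-j}\ell/(\ell-1)$, whose sum is $\ell/(\ell-1)$. Since $\Delta(\lambda)=\lambda$ for $\lambda\le\mu$, this gives $F_\ell(\xi)\le F_\ell((\xi-j)_+)$, and $(\xi-j)_+$ is admissible.

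Let $\xi$ be admissible, with mean $x=\sum_i\Pr(\xi>i)$. By concavity $\Delta(1-s)\ge\mu s/4$ for $s\le1-\mu/4$. Also $\Delta(1-s)\ge cs-s^2/4\rho^2$, with equality for small $s$. Hence
\begin{align*}
P_\ell(\xi)&\ge\max\big(\mu x/4,\ cx-x^2/4\rho^2\big)\log\ell,\\
\Ent(\xi)&\le\log(1+x)+x\log(1+1/x),
\end{align*}
the second bound being the entropy of the geometric law.

Let $1/2\le\alpha\le1$. These bounds show that $\Ent(\xi)-\alpha P_\ell(\xi)$ is bounded above. Suppose that it is positive and $\ell$ is large. The first term in the maximum gives $x\ll\ell^{-\mu/8}$, and then the second gives $x\ll\ell^{-\alpha c}$. Since $x(1+\log(1/x)-s)\le\exp(-s)$ for all real $s$, we get
\[
\Ent(\xi)-\alpha P_\ell(\xi)\le\ell^{-\alpha c}\big(1+O(\ell^{-\alpha c}\log\ell)\big).
\]
Taking $\alpha$ slightly below $1$ proves (a), and $\alpha=1$ proves the upper bound in (b). The lower bounds follow by evaluating $F_\ell$ at $\xi=0$ and at the stated variable.

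For (c), start from an admissible $\xi$ within $\exp(-t)$ of the supremum. Put $x_s=\E(\xi-s)_+$ and $\pi_s=\Pr(\xi\ge s)=x_{s-1}-x_s$. The same entropy bound, applied to $\xi-s$ conditioned on $\xi\ge s$, gives
\[
F_\ell(\xi)-F_\ell(\min(\xi,s))\le C\pi_s-x_s/C\qquad(s\ge1)
\]
for a constant $C$. If the right side is nonpositive for some $s\le t$, truncate at that $s$. Otherwise $x_s\le C^2(x_{s-1}-x_s)$ for $1\le s\le t$, so $x_s$ decays geometrically from $x_1\le C^2$. Then $\pi_t\le x_{t-1}$ is exponentially small, and we truncate at $t$.
\end{proof}

Fix $\epsilon>0$ with $u<1-3\epsilon$ and $20\epsilon R(dl+1)<1$. Let $Q\le N^{O(1)}$ be an integer, so that $Q$ has $N^{o(1)}$ divisors. The \emph{pattern} of a regular prime of norm $p$ is $D=\gcd(p-1,Q)$. Among the reduced classes $a\bmod Q$, the proportion with $\gcd(a-1,Q)=D$ is $\beta(D)/D$, where
\[
\beta(D)=\prod_{\ell\mid Q,\ \ell\nmid Q/D}\frac\ell{\ell-1}\ \prod_{\ell\mid Q,\ \ell\nmid D}\frac{\ell-2}{\ell-1}.
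\]
If $\beta(D)\ne0$ then $\beta(D)\gg1/\log b$. Let $f$ be the conductor of $k'\cap\Q^{\rm ab}$.

\begin{lemma}\label{primes}
Assume GRH and $Q\le N^{1-2\epsilon}$. List the regular primes of pattern $D$ by increasing norm. If the $i$-th has norm $p\ge N^{1-\epsilon}D$, then
\[
\log(p/D)\ge\log i+\log\log p-\log\big(w\beta(D)\big)-O(1/b).
\]
If $2f\mid D$, the list is infinite and the two sides agree up to $O(1/b)$.
\end{lemma}

\begin{proof}
By the effective Chebotarev theorem \cite[Th\'eor\`eme 4]{Se}, the number of regular primes of norm $p\le x$ with $p\equiv1\bmod q$ is
\[
\mathrm{li}(x)/[k'(\zeta_q):k]+O(x^{1/2}\log qx).
\]
By inclusion and exclusion, the number with pattern $D$ is $\delta\,\mathrm{li}(x)+O(N^{o(1)}x^{1/2}\log x)$, where $\delta$ is their density. We have $1/[k'(\zeta_q):k]\le w/\varphi(q)$, with equality if $f\mid q$. The regular primes in any one reduced class modulo $Q$ have density $0$ or $1/[k'(\zeta_Q):k]$. So $\delta\le w\beta(D)/D$, with equality if $f\mid D$. Take $x=p$. Then $D\le(p/D)^{1-\epsilon}$, so the error term is smaller than $\beta(D)\,\mathrm{li}(p)/D$ by a power of $N$.
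\end{proof}

We shall average over sets of $L=N^{1+o(1)}$ regular primes. Number the members with each pattern by $i=1,2,\dots$ in order of norm. For a uniformly random member, Stirling's formula gives
\begin{equation}\label{stirling}
\E\log i=\log L-\Ent(D)-1+O(N^{-1+o(1)}).
\end{equation}

\subsection*{The construction}

As in \cite{GLP}, the subgroups we count lie in a product of Borel subgroups.

\begin{lemma}\label{construct}
Let $\log Q=ub+O(\log b)$. For $e\mid Q$ let $\lambda_e\in[\mu/4,1]$ be nonincreasing along the powers of each prime, with $\sum(1-\lambda_e)\Lambda(e)\ll\log b$. Let $J=b+O(\log b)$ and $X=J+\sum\Psi(\lambda_e)\Lambda(e)$. Suppose that for each integer $L$ with $\big|L|\Phi|b/N-1\big|\le(\log b)^2/b$ there is a set of at most $L$ regular primes such that

(i) their norms satisfy $\sum\log p\le LX$, and

(ii) for each $e\mid Q$, at least $\lambda_eL-N^{o(1)}$ of them have $e\mid p-1$.

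\noindent Then $\log c_n(\Gamma)\ge\gamma N^2/\big(J+O((\log b)^2/b)\big)$.
\end{lemma}

\begin{proof}
Put $\sigma_e=(\lambda_e-\mu)_+/2$ and
\[
A=\sum\sigma_e(\lambda_e-\sigma_e)\Lambda(e),\qquad B=RX+\sum\sigma_e\Lambda(e).
\]
We have $\sigma_e(\lambda_e-\mu-\sigma_e)=\rho^2\Psi(\lambda_e)$. So \eqref{ids} gives $A=\mu(B-RJ)$ and $B=2Rb+O(\log b)$. Take $L=\lfloor(N-b)/lB\rfloor$ and $T=lL$.

By strong approximation $\Gamma$ maps onto $\prod G(\F_\p)$, the product being over our set. A product of Borel subgroups has index $\prod p^{Rl}(1+O(1/p))$ and maps onto $\prod(\F_p^*)^l$. Apply Lemma \ref{abelian} with $\nu_e=\lfloor T\sigma_e\rfloor$ for $e\mid Q$ and $\nu_e=0$ otherwise. We obtain at least $\exp(T^2A-N^{1+o(1)})$ congruence subgroups of index at most $\exp(TB+O(\log b))\le n$. Finally,
\[
T^2A+O(N)=\frac{N^2\mu(B-RJ)}{B^2}=\frac{\gamma N^2}J\Big(1-\Big(1-\frac{2RJ}B\Big)^2\Big),
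\]
and $1-2RJ/B\ll(\log b)/b$.
\end{proof}

\noindent\textbf{Under GRH.} Put $z=b^\rho$ and $t=\lceil C\log b\rceil$, with $C$ a large constant. For $\ell\le z$ put $m_\ell=2t$ and choose an admissible $\xi_\ell\le t$ with $F_\ell(\xi_\ell)\ge\kappa_\ell-b^{-2}$. For $z<\ell\le y_1$ put $m_\ell=1$ and let $\xi_\ell$ be the variable in Lemma \ref{local}(b). Here $y_1$ is the largest prime for which $Q=\prod_{\ell\le y_1}\ell^{m_\ell}$ is at most $N^u$.

Then $\log Q=ub+O(\log b)$ and $\vartheta(y_0)-\vartheta(y_1)\ll z\log b$. Since $z/b=z^{-c}=b^{\rho-1}$, it follows that
\begin{equation}\label{locsum}
\sum_{\ell\mid Q}F_\ell(\xi_\ell)\ge\sum_{\ell\le y_0}\kappa_\ell-O(b^{\rho-1}).
\end{equation}
Take the $\xi_\ell$ independent, and put $D=Q/\prod\ell^{\xi_\ell}$ and $\lambda_e=\Pr(e\mid D)$. Note that $2f\mid D$ always. As the $\xi_\ell$ are nearly optimal, Lemma \ref{local}(a),(b) gives $\sum P_\ell(\xi_\ell)\ll1$. Hence $\sum(1-\lambda_e)\Lambda(e)=\sum\E\xi_\ell\log\ell\ll1$.

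Given $L$ as in Lemma \ref{construct}, take the first $\lfloor L\Pr(D)\rfloor$ regular primes of each pattern $D$. Condition (ii) is clear. At most $N^{1-\epsilon+o(1)}$ of these primes have $p<N^{1-\epsilon}D$, and they are negligible in the average of $\log p$. The others obey Lemma \ref{primes} with equality, so they have $\log p\le(1+u)b+O(\log b)$. By \eqref{stirling},
\begin{align*}
\frac1L\sum\log p\le{}&\E\log D+\log L-1-\Ent(D)+\log((1+u)b)\\
&-\log w-\E\log\beta(D)+O((\log b)/b).
\end{align*}
Here $\Ent(D)=\sum\Ent(\xi_\ell)$, and
\begin{align*}
\E\log D&=\sum\Psi(\lambda_e)\Lambda(e)+\sum P_\ell(\xi_\ell),\\
\E\log\beta(D)&=\sum\Pr(\xi_\ell=0)\log\tfrac\ell{\ell-1}-O(z^{-c}).
\end{align*}
By \eqref{locsum}, condition (i) holds with $J=b^*+O(b^{\rho-1})$. This proves the lower bound for $c_n(\Gamma)$ in \eqref{goal}.

\medskip\noindent\textbf{Without GRH.} Suppose $k'\subseteq K$ and $\zeta_K(s)=\prod_iL(s,\psi_i)$, where $\psi_i$ is a primitive finite order character of a field $K_i$ of degree at most $4$. Put $x=CN^{1+u}/\log b$, with $C$ a large constant. We shall find $q\asymp N^u$ such that $q/\varphi(q)\gg\log b$ and
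\begin{equation}\label{many}
\#\{\text{regular primes of norm }p\le x:\ p\equiv1\bmod q\}\gg\frac x{\varphi(q)\log x},
\end{equation}
with constants independent of $C$. Lemma \ref{construct} then applies with $Q=q$, all $\lambda_e=1$, and $X=\log x$. This gives $J=b-\log\log b+O(1)$, as Theorem \ref{uncond} requires. The proof of \eqref{many} is a Bombieri--Vinogradov argument in the manner of \cite{MM}.

Let $W\ge0$ be a fixed nonzero smooth function supported in $[1/2,1]$. Write $-L'/L(s,\psi_i)=\sum a_i(m)m^{-s}$, and put $S_i(\chi)=\sum a_i(m)\chi(m)W(m/x)$ for primitive Dirichlet characters $\chi$. We use only conductors free of the primes that ramify in some $K_i$ or lie below the conductor of some $\psi_i$. The Hecke character $\psi_i\chi:=\psi_i\cdot(\chi\circ N_{K_i/\Q})$ is then primitive, and it determines $\chi$.

Let $q_1$ be the product of the allowed primes up to $b^{1/3}$. By the classical zero-free region \cite{We}, for each $i$ at most one $\chi\bmod q_1$ gives $L(s,\psi_i\chi)$ a zero with $\Re s>1-c_1/\log(q_1(|\Im s|+2))$. Such a zero is real, so for large $n$ this $\chi$ is not principal. Delete from $q_1$ one prime factor of each such conductor, and call the result $q_0$. Then $q_0/\varphi(q_0)\gg\log b$ and $q_0\le\exp(2b^{1/3})$. For $\chi$ of conductor dividing $q_0$, the sum $S_i(\chi)$ is $O(x\exp(-c_2\sqrt b))$, apart from a term $x\int W$ when $\chi$ and $\psi_i$ are both trivial. Here $c_1,c_2$ are positive constants, and exactly one $\psi_i$ is trivial.

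We take $q=q_0\ell_1$ with $\ell_1$ a prime in $(N^u/q_0,2N^u/q_0]$. Put $Z=2N^u=x^{\rho+o(1)}$ and $U=x^{(1-2\rho)/4}$. We claim that, summing over nontrivial $\chi$ of allowed conductor at most $Z$,
\begin{equation}\label{BV}
\sum_\chi|S_i(\chi)|\le x^{o(1)}\big(x+ZxU^{-1/2}+Z^2x^{1/2}U\big).
\end{equation}
Write $L=L(s,\psi_i\chi)$, and let $P$ and $M$ be the partial sums up to $U$ of the Dirichlet series $-L'/L$ and $1/L$. Vaughan's identity is
\[
-L'/L=P-L'M-LPM+(-L'/L-P)(1-LM).
\]
Each series here has coefficients $\chi(m)a(m)$, with $a(m)\ll m^{o(1)}$ independent of $\chi$. The first term contributes nothing. Both factors of the last term are supported on $m>U$, so the large sieve \cite[Ch.~7]{IK} bounds its contribution by the right side of \eqref{BV}.

For the middle terms, move the Mellin integral to $\Re s=1/2$, where $P,M\ll U^{1/2}x^{o(1)}$. The conductor of $L$ is $O(Z^4)$, so its approximate functional equation has length $Z^{2+o(1)}(1+|s|)^{O(1)}$. The large sieve therefore gives $\sum_\chi(|L|^2+|L'|^2)\le Z^{2+o(1)}(1+|s|)^{O(1)}$. Cauchy's inequality now yields \eqref{BV}.

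There are $Zx^{-o(1)}$ choices of $\ell_1$. For one of them, \eqref{BV} shows that the characters modulo $q$ with conductor divisible by $\ell_1$ contribute $o(x)$ in total. Hence $\sum_{m\equiv1\,(q)}\sum_ia_i(m)W(m/x)\gg x/\varphi(q)$. Proper prime powers contribute only $x^{1/2+o(1)}$. Each degree one prime of $K$ of large norm lies over a regular prime, so \eqref{many} follows.

\subsection*{The upper bound}

We keep the division used in \cite{GLP,LN}. Part I reduces the count to an extremal problem about abelian groups, and Part II solves that problem. Both must now be done with much smaller losses.

\medskip\noindent\textbf{Part I: reduction to abelian groups.}

The next result is a form of the main group-theoretic theorem of \cite{LN}, with a different proof. What matters for us is the extra factor $p^{1/2}$. Here $M$ is an integer depending only on $d$ and $l$.

\begin{theorem}\label{finite}
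Let $\p\mid p>p_0$ and let $X$ be a proper subgroup of $G(\F_\p)$. Let $A\le X^0\le X$, where $A$ is an abelian $p'$-group, $X^0$ has bounded index in $X$, and $[X^0,A]\le O_p(X)$. Then one of the following holds.

(i) The prime $\p$ is regular and $X$ lies in a Borel subgroup.

(ii) For some $0\le a\le l$ we have $[G(\F_\p):X]\gg p^{Ra+1/2}$, and $A$ has a subgroup of bounded index that is generated by $a$ elements and has exponent dividing $p^M-1$.
\end{theorem}

\begin{proof}
Write $\F_\p=\F_q$, and let $\mathbf G$ be the reduction of $G$. Suppose first that $X$ lies in a Borel subgroup. Its index is then at least $q^{Rl}$. The group $A$ embeds in the corresponding torus, which is a product of $a$ cyclic groups of orders $q^j-1$, one for each Frobenius orbit of simple roots. Unless $\p$ is regular we have $q\ge p^2$ or $a<l$, and (ii) holds.

Now suppose that $X$ lies in no Borel subgroup, and put $U=O_p(X)$. We may assume $U\le X^0$. By Borel--Tits \cite{BT}, $X$ lies in a parabolic $\F_q$-subgroup $\mathbf P$, possibly $\mathbf G$, whose unipotent radical $\mathbf U$ contains $U$. By \cite[II.5.16]{SS}, $A$ normalizes a maximal torus, so a subgroup $A_1$ of bounded index lies in that torus.

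Let $\Phi'$ be the set of roots trivial on $A_1$, and put $a=l-\operatorname{rank}\Phi'$. The group $\mathbf L=C_{\mathbf G}(A_1)^\circ$ has root system $\Phi'$ and bounded index in $C_{\mathbf G}(A_1)$. Its connected centre is an $a$-dimensional $\F_q$-torus, which contains a subgroup of bounded index in $A_1$. This gives the assertion about $A$.

Coprime action gives $X^0=UC_{X^0}(A_1)$. Put $\mathfrak u=\operatorname{Lie}\mathbf U$. Since $p$ is large, the exponential map identifies $\mathfrak u$ with $\mathbf U$ equivariantly. So
\[
|X|\ll q^{\dim\mathbf L}\,[U:C_U(A_1)]\le q^{\dim\mathbf L+\dim[\mathfrak u,A_1]} .
\]
The Killing form identifies $\operatorname{Lie}\mathbf G/\operatorname{Lie}\mathbf P$ with the dual of $\mathfrak u$. Hence $2\dim[\mathfrak u,A_1]\le|\Phi|-|\Phi'|$, and the index of $X$ is $\gg q^{(|\Phi|-|\Phi'|)/2}$.

If $0<a<l$, then $\Phi'$ lies in a proper parabolic subsystem of rank $l-a$. Its components have Coxeter numbers at most $h-1$, so
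\[
|\Phi|-|\Phi'|\ge hl-(h-1)(l-a)\ge ha+1 .
\]
If $a=l$, then $\dim\mathbf L=l$, and $\dim\mathbf U\le Rl-1$ because $\mathbf P$ is not a Borel subgroup. The index is then $\gg q^{Rl+1}$. If $a=0$, the index is at least $p$, because $G(\F_q)$ is generated by elements of order $p$. In each case (ii) holds.
\end{proof}

\begin{lemma}\label{cohom}
Let $E$ be an abelian normal subgroup of rank at most $r$ in a finite group $W$. At most $|E|\,|W/E|^r$ subgroups $H$ have prescribed $H\cap E$ and $HE$.
\end{lemma}

\begin{proof}
If there are any, they correspond to $Z^1(X,E')$, where $X=HE/E$ and $E'=E/(H\cap E)$. It suffices to show that $|H^1(X,E')|\le|X|^r$. By restriction to Sylow subgroups we may assume that $X$ is an $\ell$-group. By inflation and restriction we may then assume $|X|=\ell$. Now $H^1(X,E')$ is a section of $E'$ killed by $\ell$, so it has order at most $\ell^r$.
\end{proof}

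A \emph{configuration} consists of the following data.
\begin{itemize}
\item A finite set $V=V_0\sqcup V_1$ and, for each $v\in V$, a prime $p_v$, an integer $0\le a_v\le dl$, and an abelian group $E_v$ generated by $a_v$ elements, of exponent dividing $p_v^M-1$.
\item The set $V_0$ consists of regular primes. For these, $p_v$ is the norm, $a_v=l$ and $E_v=C_{p_v-1}^l$. The primes $p_v$ with $v\in V_1$ are distinct.
\item Integers $0\le\nu_e\le r_e:=\sum_vr_e(E_v)$.
\end{itemize}
Put $g_v=a_v\log p_v$ on $V_0$ and $g_v=(a_v+\frac1{4R})\log p_v$ on $V_1$. We require
\[
N_1:=N-\sum_e\nu_e\Lambda(e)-R\sum_vg_v\ge0 .
\]
This forces $|V|\ll N/b$ and $\sum r_e\Lambda(e)\ll N$. With $\Omega=\sum\nu_e(r_e-\nu_e)\Lambda(e)$, we shall prove that for some constant $C_1$
\begin{equation}\label{reduction}
\log c_n(\Gamma)\le\max\big(\Omega+C_1|V_1|N/b\big)+O(Nb),
\end{equation}
the maximum being over all configurations. Steps 1 and 2 follow \cite[\S2]{LN}.

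\emph{Step 1: the $p$-radicals.} If $\mathcal G$ is an open normal subgroup of index $j$ in a profinite group $\mathcal G'$, then
\begin{equation}\label{comm}
s_{n/j}(\mathcal G)\le s_n(\mathcal G')\le(jn)^{O(\log j)}s_n(\mathcal G).
\end{equation}
Indeed, a subgroup $H$ is generated by $H\cap\mathcal G$ and $O(\log j)$ of its cosets. So we may replace the congruence completion of $\Gamma$ by its principal congruence subgroup $\mathcal G$ of level $\prod_{p\le p_0}p$. By strong approximation $\mathcal G=\prod_p\mathcal G_p$. Here $\mathcal G_p$ is an extension of $G_p$ by a pro-$p$ group, where $G_p=\prod_{\p\mid p}G(\F_\p)$ for $p>p_0$ and $G_p=1$ otherwise. The ranks of the $G_p$, and of the pro-$p$ subgroups of the $\mathcal G_p$, are bounded independently of $p$.

An open subgroup $H$ of index at most $n$ has level $m\ll n$, by \cite[Proposition 6.1.1]{LS}. Fix $m$ and work in the corresponding quotient, which has order $n^{O(1)}$. Fix also the images $H_p$ of $H$ in the $G_p$. These choices cost a factor $n^{O(1)}$.

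The preimage $O$ of $\prod O_p(H_p)$ is nilpotent, of bounded rank and derived length $O(b)$. Apply Lemma \ref{cohom} to each factor of its derived series, noting that each factor has $n^{O(1)}$ subgroups. It follows that $HO$ determines $H$ up to $n^{O(b)}$ choices. So we may assume that $H$ is a subdirect product of the groups $\bar H_p=H_p/O_p(H_p)$.

\emph{Step 2: the semisimple parts.} We use the theorem of Larsen and Pink \cite{LaP} in the form of \cite[Corollary 3.1]{LiP}. It says that $\bar H_p$ has a normal subgroup of bounded index which is a central product $A_pS_p$. Here $A_p$ is an abelian $p'$-group, and $S_p$ is a central product of quasisimple groups of Lie type in characteristic $p$.

Every composition factor of $\bar H_p/(H\cap\bar H_p)$ is also a composition factor of some $\bar H_{p'}$ with $p'\ne p$. As $p>p_0$, none of them is of Lie type in characteristic $p$. Hence $S_p\le H$, and we may regard $H$ as a subgroup of $\prod W_p$, where $W_p=\bar H_p/S_p$.

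\emph{Step 3: the two kinds of primes.} Call $p$ \emph{good} if, for each $\p\mid p$, either $G(\F_\p)\le H_p$, or $\p$ is regular and the projection of $H_p$ to $G(\F_\p)$ lies in a Borel subgroup. Put the primes $\p$ of the second sort into $V_0$, and suppose that there are $j$ of them above $p$. Then $W_p$ embeds in $W_p'=C_{p-1}^{lj}$, and $[G_p:H_p]\ge p^{Rlj}[W_p':W_p]$. Replace $W_p$ by $W_p'$.

Put the remaining primes $p$ into $V_1$. For such a $p$, lift $A_p$ to an abelian $p'$-subgroup of $H_p$ by Schur--Zassenhaus, and project to each $G(\F_\p)$. If $H_p$ projects onto $G(\F_\p)$, the image of $A_p$ is central, hence bounded, and we take $a=0$. Otherwise we apply Theorem \ref{finite}, taking $a=l$ in case (i). Let $a_p$ be the sum of these numbers $a$.

Since $p$ is not good, either case (ii) occurs for some $\p$, or $H_p$ projects onto some $G(\F_\p)$ without containing it. In the latter case $H_p\cap G(\F_\p)$ is central, so $H_p$ has index $\gg p^3$ in the product of its projections. In both cases $[G_p:H_p]\gg p^{Ra_p+1/2}$. As $p_0$ is large,
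\[
[G_p:H_p]\ge p^{Ra_p+1/4}.
\]
Taking a normal core, we find an abelian normal subgroup $E_p$ of bounded index in $W_p$. It is generated by $a_p$ elements and has exponent dividing $p^M-1$.

\emph{Step 4: the count.} Let $W=\prod W_p$ and $E=\prod_{v\in V}E_v$. Then $E$ has rank $O(N/b)$, and $|W/E|=\exp O(|V_1|)$. So $W/E$ has $\exp O(|V_1|^2)$ subgroups. By Lemma \ref{cohom}, $H\cap E$ determines $H$ up to $\exp O(N+|V_1|N/b)$ choices. Since $[E:H\cap E]\le[W:H]$, the index bounds of Step 3 show that the numbers $\nu_e=r_e(E/(H\cap E))$ complete a configuration. Lemma \ref{abelian} now gives \eqref{reduction}.

\medskip\noindent\textbf{Part II: the extremal problem.}

\begin{theorem}\label{extremal}
Every configuration satisfies
\[
\Omega^+:=\Omega+C_1|V_1|N/b\le\gamma N^2/(b^*-O(1)).
\]
Under GRH the term $O(1)$ may be replaced by $O((\log b)/b)$.
\end{theorem}

\begin{proof}
We may assume $\Omega^+\ge\gamma N^2/b^*$. Put $T=\sum a_v$. Since $\Omega\le TN$ and $|V|\ll N/b$, we have $T\asymp N/b$. Put
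\[
\lambda_e=r_e/T,\qquad\sigma_e=\nu_e/T,\qquad\omega=|V_1|/T .
\]
Let $Q$ be the integer whose prime power divisors are the $e$ with $\lambda_e\ge\mu/2$. Then $\log Q\ll N/T\ll b$.

\emph{Step 1: an identity.} Put $s_e=\rho^2\Psi(\lambda_e)-\sigma_e(\lambda_e-\mu-\sigma_e)$. Then
\begin{equation}\label{slack}
s_e\ge\big(\sigma_e-\tfrac12(\lambda_e-\mu)_+\big)^2,\qquad\text{and}\qquad s_e\ge\mu\sigma_e/2\ \text{ if }e\nmid Q .
\end{equation}
Define
\begin{align*}
J&=\frac1T\sum g_v-\sum_{e\mid Q}\Psi(\lambda_e)\Lambda(e),\\
\mathcal L&=\rho^2b^*\Big(1-\frac N{2Rb^*T}\Big)^2+\frac{\mu N_1}T+\sum_es_e\Lambda(e)\ge0 .
\end{align*}
By \eqref{ids} we have $\Omega=\mu T(N-N_1)-\rho^2T^2J-T^2\sum s_e\Lambda(e)$. Completing the square in $T$ gives
\begin{equation}\label{identity}
\Omega=\gamma N^2/b^*-T^2\big(\rho^2(J-b^*)+\mathcal L\big).
\end{equation}
It remains to bound $J$ from below.

\emph{Step 2: separating $V_1$.} Let $D_v$ be the greatest common divisor of $Q$ and the exponent of $E_v$, and put $Y_v=p_v/D_v$. For $v\in V_0$, $D_v$ is the pattern of $v$. We have $p_v^M\equiv1\bmod D_v$, and for each of the $N^{o(1)}$ divisors of $Q$ this congruence has $N^{o(1)}$ solutions. So
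\begin{equation}\label{few}
\#\{v:Y_v\le Y\}\le YN^{o(1)}\qquad(Y\ge1).
\end{equation}
Call $v$ \emph{exceptional} if $Y_v<N^{1-\epsilon}$. Since $\log Y_v\ge-\log Q$, each lower bound for $\log Y_v$ used below fails by at most $O(b)$ at an exceptional $v$. By \eqref{few}, this changes our averages by $O(b^{-2})$.

Put $L=|V_0|$, and from now on let $\E$ refer to a uniformly random $v\in V_0$, with pattern $D=D_v$. For $e\mid Q$ put $\lambda'_e=\Pr(e\mid D)$. For $\ell\mid Q$ let $\xi_\ell$ be the exponent of $\ell$ in $Q/D$, and put
\[
\Pi=\sum_{\ell\mid Q}P_\ell(\xi_\ell)=\sum_{e\mid Q}\Delta(\lambda_e')\Lambda(e),\qquad J_0=\E\log Y_v+\Pi .
\]
Since $\Psi$ is convex and $\Psi(\lambda)\le\lambda$, we have $T\Psi(\lambda_e)\le lL\Psi(\lambda'_e)+\sum_{V_1}r_e(E_v)$. Therefore
\[
TJ\ge lLJ_0+\sum_{v\in V_1}(g_v-a_v\log D_v).
\]
By the choice of $\epsilon$, a non-exceptional $v\in V_1$ contributes at least $(a_v+\frac1{5R})b$. As $b\ge b^*$,
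\begin{equation}\label{split}
J-b^*\ge\frac{lL}T(J_0-b^*)+\frac{b\omega}{5R}-O(b^{-2}).
\end{equation}
Insert this in \eqref{identity}. The term $C_1|V_1|N/b\ll T^2\omega$ is absorbed, and we get
\begin{equation}\label{master}
0\le\frac{\Omega^+-\gamma N^2/b^*}{T^2}\le-\rho^2\frac{lL}T(J_0-b^*)-\frac{\mu b\omega}6-\mathcal L+O(b^{-2}).
\end{equation}
By \eqref{few}, $(lL/T)(J_0-b^*)\ge-o(b)$. Hence $\omega=o(1)$. So $lL\sim T$ and $\lambda'_e=\lambda_e+O(\omega)$, and every $\xi_\ell$ is admissible.

\emph{Step 3: the unconditional bound.} Number the members of $V_0$ with each pattern by $i_v=1,2,\dots$ in order of norm. We have $D_v/\varphi(D_v)\ll\log b$. So for non-exceptional $v$ the Brun--Titchmarsh inequality gives $i_v\ll Y_v(\log b)/b$. By \eqref{stirling},
\[
\E\log Y_v\ge b^*-\Ent(D)-O(1).
\]
Also $\Ent(D)\le\sum\Ent(\xi_\ell)\le(1-\epsilon_0)\Pi+O(1)$, by Lemma \ref{local}(a). Thus $J_0\ge b^*+\epsilon_0\Pi-O(1)$. Now \eqref{master} proves the first assertion of the theorem. It also shows that
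\begin{equation}\label{bounded}
\Pi,\quad b\omega,\quad\mathcal L,\quad\Ent(D),\quad\E\log(Q/D)\quad\text{are all }O(1),
\end{equation}
the last by Lemma \ref{local}(a). By \eqref{identity} and \eqref{split}, $J=b^*+O(1)$.

\emph{Step 4: the size of $Q$.} Put $\theta=(\log b)/b+\sqrt{\mathcal L/b}$. The first term of $\mathcal L$ gives $T=(1+O(\theta))N/2Rb$. Hence $L=(1+O(\theta))N/|\Phi|b$.

By \eqref{bounded}, $\sum_{e\mid Q}(1-\lambda_e)\Lambda(e)\ll1$, and so
\[
\frac1T\sum g_v=b+\log Q+O(\log b).
\]
By \eqref{slack} and Cauchy's inequality, $\sum_e\sigma_e\Lambda(e)=\rho\log Q+O(b\theta)$. Substitute these two estimates in the definition of $N_1$, and use $N_1\ll T$. We get $2Rb=Rb+(R+\rho)\log Q+O(b\theta)$, that is,
\begin{equation}\label{sizeQ}
\log Q=ub+O(b\theta).
\end{equation}

\emph{Step 5: the bound under GRH.} Trivially $Y_v\gg i_v$ and $i_v\le N$. So \eqref{stirling} and \eqref{bounded} give $\E(b-\log Y_v)_+\ll\log b$. Together with \eqref{bounded} and \eqref{sizeQ} this yields
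\[
\E\big((1+u)b-\log p_v\big)_+\ll b\theta .
\]
Non-exceptional $v$ have $\log p_v\ge b/2$. Therefore $\E\log\log p_v\ge\log((1+u)b)-O(\theta)$.

By \eqref{sizeQ}, Lemma \ref{primes} applies. Average it, using \eqref{stirling} and the inequality $\E\log\beta(D)\le\sum\Pr(\xi_\ell=0)\log\frac\ell{\ell-1}$. This gives
\begin{align*}
J_0&\ge\log L-1+\log((1+u)b)-\log w-\sum_{\ell\mid Q}F_\ell(\xi_\ell)-O(\theta)\\
&\ge b^*+\sum_{\ell\le y_0}\kappa_\ell-\sum_{\ell\mid Q}\kappa_\ell-O(\theta).
\end{align*}
To compare the two sums, put $t=(y_0^{-1}+y_0^{-c})/\log y_0$. By Lemma \ref{local}(b),
\[
\kappa_\ell\le t\log\ell+O(\ell^{-2})\quad(\ell>y_0),\qquad
\kappa_\ell\ge t\log\ell-O(y_0^{-2})\quad(\ell\le y_0).
\]
Hence, by \eqref{sizeQ},
\[
\sum_{\ell\mid Q}\kappa_\ell-\sum_{\ell\le y_0}\kappa_\ell\le t\big(\log Q-\vartheta(y_0)\big)+O(1/b)\le O(\theta).
\]
So $J_0\ge b^*-O(\theta)$. The right side of \eqref{master} is now at most
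\[
O\big((\log b)/b+\sqrt{\mathcal L/b}\,\big)-\mathcal L\le O((\log b)/b).
\]
Since $T\asymp N/b$, this is the second assertion.
\end{proof}

\subsection*{Completion of the proofs}

Inequality \eqref{reduction}, Theorem \ref{extremal} and the two lower bounds prove Theorem \ref{uncond} and formula \eqref{goal}.

To deduce Theorem \ref{main} we use a theorem of Nicolas \cite{Ni}. Under the Riemann Hypothesis, every product $P$ of the first several primes satisfies
\[
2<\big(P/\varphi(P)-\exp(\gamma_0)\log\log P\big)\sqrt{\log P}<5 .
\]
Apply this with $\log P=\vartheta(y_0)=y+O(\log y)$. It shows that
\[
\sum_{\ell\le y_0}\log\frac\ell{\ell-1}-\gamma_0-\log\log y
\]
is positive and of exact order $1/(\sqrt y\log y)$. Next, Lemma \ref{local}(b) and the prime number theorem under the Riemann Hypothesis give
\[
\sum_{\ell>y_0}\Big(\kappa_\ell-\log\frac\ell{\ell-1}\Big)=\int_y^\infty\frac{dt}{t^c\log t}+O(y^{1/2-c}\log^2y).
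\]
Since $c>1$ and $\rho<1/2$, this error and the one in \eqref{goal} are both $o(1/(\sqrt y\log y))$. Substituting in the definition of $b^*$ gives Theorem \ref{main}.

For Theorem \ref{lattices}, finiteness of the congruence kernel implies that the profinite completion of the lattice and the group $\mathcal G$ have isomorphic open subgroups. By \eqref{comm}, the counting functions then agree up to replacing $n$ by a constant multiple and multiplying by $n^{O(1)}$. Neither change affects our formulas. This proves the first assertion and part (b).

In part (a), $G$ is isotropic over $k$ and $H$ is simple, so $k$ has one archimedean place and $d\le2$. The group $\mathrm{Gal}(k'/k)$ embeds in $S_3$, so it has a cyclic subgroup of index at most $2$. Thus $k'$ is a cyclic extension of a field of degree at most $4$, and Theorem \ref{uncond} applies with $K=k'$. \qed

\begin{thebibliography}{99}
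\bibitem{BT} A. Borel and J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, \emph{Invent. Math.} 12 (1971), 95--104.
\bibitem{Bu} L. M. Butler, Subgroup lattices and symmetric functions, \emph{Mem. Amer. Math. Soc.} 112 (1994), no. 539.
\bibitem{GLNP} D. Goldfeld, A. Lubotzky, N. Nikolov and L. Pyber, Counting primes, groups, and manifolds, \emph{Proc. Natl. Acad. Sci. USA} 101 (2004), 13428--13430.
\bibitem{GLP} D. Goldfeld, A. Lubotzky and L. Pyber, Counting congruence subgroups, \emph{Acta Math.} 193 (2004), 73--104.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{LaP} M. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} 24 (2011), 1105--1158.
\bibitem{LiP} M. W. Liebeck and L. Pyber, Finite linear groups and bounded generation, \emph{Duke Math. J.} 107 (2001), 159--171.
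\bibitem{Liu} B. Liu, On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions, arXiv:2611.38136.
\bibitem{Lub} A. Lubotzky, Subgroup growth and congruence subgroups, \emph{Invent. Math.} 119 (1995), 267--295.
\bibitem{LN} A. Lubotzky and N. Nikolov, Subgroup growth of lattices in semisimple Lie groups, \emph{Acta Math.} 193 (2004), 105--139.
\bibitem{LS} A. Lubotzky and D. Segal, \emph{Subgroup Growth}, Birkh\"auser, 2003.
\bibitem{Ma} G. A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.
\bibitem{MM} M. R. Murty and V. K. Murty, A variant of the Bombieri--Vinogradov theorem, \emph{CMS Conf. Proc.} 7 (1987), 243--272.
\bibitem{Ni} J.-L. Nicolas, Small values of the Euler function and the Riemann hypothesis, \emph{Acta Arith.} 155 (2012), 311--321.
\bibitem{PR} G. Prasad and A. S. Rapinchuk, Developments on the congruence subgroup problem after the work of Milnor, Bass and Serre, in \emph{Collected Papers of John Milnor V}, Amer. Math. Soc., 2010.
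\bibitem{Se} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, \emph{Publ. Math. IH\'ES} 54 (1981), 123--201.
\bibitem{SS} T. A. Springer and R. Steinberg, Conjugacy classes, in \emph{Lecture Notes in Math.} 131, Springer, 1970.
\bibitem{We} A. Weiss, The least prime ideal, \emph{J. Reine Angew. Math.} 338 (1983), 56--94.
\bibitem{ERH} An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions, preprint, arXiv:2612.21460.
\end{thebibliography}

\end{document}
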